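\documentclass[11pt]{article}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\roman*)}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\SDiff}{\mathrm{SDiff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\g}{\mathfrak g}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
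\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}

\title{Casimirs of 2D hydrodynamics for arbitrary vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an explicit sequence of Casimirs of the Euler equation on a closed oriented surface which determines every Casimir continuous in the uniform topology on vorticities. The vorticity is only assumed to be continuous. We also find how far Casimirs can separate individual smooth coadjoint orbits. We give a complete set of invariants when all critical points of the vorticity have finite multiplicity, a condition which fails only in infinite codimension. Once a single critical point of infinite multiplicity is allowed, no countable complete set of Borel Casimirs exists.
\end{abstract}

\tableofcontents

\section{Introduction}

An ideal fluid never leaves the set of velocity fields isovorticed with the initial one. Arnold's approach to steady flows and their stability rests on this fact, and it leads to his problem of finding all invariants of isovorticed fields \cite[Section I.5]{AK}. These invariants are the \emph{Casimirs}, the functions constant on coadjoint orbits of the group $\SDiff(M)$ of symplectomorphisms of the flow domain $M$. Throughout the paper $M$ is a closed connected surface of genus $\varkappa$, with an area form $\omega$ of total area $1$.

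For a solution of the Euler equation
\[
\partial_t u+\nabla_uu=-\nabla p,\qquad \operatorname{div}u=0,
\]
the flow transports the vorticity $F=\dd u^\flat/\omega$, so the enstrophies $\int_MF^i\omega$ are Casimirs. Izosimov and Khesin \cite{IK}, building on their work with Mousavi \cite{IKM}, completed this list for \emph{simple Morse} vorticities. These are the Morse functions with at most one critical point on each \emph{level}, that is, on each connected component of a level set. The levels of such a function form its Reeb graph. By \cite[Corollary 4.3]{IK}, the moments $\int_{M_e}F^i\omega$ over the preimages $M_e$ of the edges, together with circulations, are a complete set of Casimirs near the corresponding orbit.

That list is indexed by the edges of a graph which changes whenever the vorticity degenerates, and for a general vorticity there is no finite graph at all. In this paper we give one list which serves for the whole phase space.

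\begin{example}
The construction is easiest to see on the sphere. For a continuous function $F$ put
\begin{equation}\label{eq:d}
d_F(x,y)=\inf_\gamma\Big(\max_\gamma F-\min_\gamma F\Big),
\end{equation}
where $\gamma$ runs over the paths from $x$ to $y$. For nonnegative integers $a_i,b_{ij}$ consider
\begin{equation}\label{eq:sphere}
\int_{M^n}\ \prod_iF(x_i)^{a_i}\prod_{i<j}d_F(x_i,x_j)^{b_{ij}}\ \omega(x_1)\cdots\omega(x_n).
\end{equation}
For $n=1$ these are the usual enstrophies. We shall see that two continuous functions on the sphere have the same integrals \eqref{eq:sphere} if and only if each lies in the uniform closure of the $\SDiff(S^2)$-orbit of the other.
\end{example}

In higher genus the integrand has further factors, which record handles and circulations. We call the resulting integrals \emph{multipoint enstrophies}. The geometric object they encode is a compact metric space with additional structure, the \emph{circulation space}. Continuity of a Casimir will refer to uniform convergence of vorticities together with convergence of the harmonic parts of the velocities.

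\medskip\noindent
{\bf Theorem A (= Theorem \ref{thm:main} and Corollary \ref{cor:dense}).}
{\it For any two velocity fields with continuous vorticity the following are equivalent: they have the same multipoint enstrophies; their circulation spaces are isomorphic; every continuous Casimir takes the same value on both. On each compact set, every continuous Casimir is a uniform limit of linear combinations of multipoint enstrophies.}
\medskip

For simple Morse vorticities the multipoint enstrophies separate the orbits themselves (Corollary \ref{cor:morse}), which is a global form of the result of \cite{IK}. One would like a sequence of Casimirs, possibly discontinuous, separating \emph{all} smooth orbits. The next two theorems show that this can be done outside a set of infinite codimension, and cannot be done everywhere. Say that a smooth function has \emph{finite type} if each of its critical points $p$ has finite multiplicity (Milnor number) $\nu_p$.

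\medskip\noindent
{\bf Theorem B (= Theorems \ref{thm:finite} and \ref{thm:borel}).}
{\it For fields whose vorticity is diffeomorphic to a given function of finite type, a complete set of orbit invariants consists of the edge moments, the circulations over cycles in the critical levels, and $b_1(K)+\sum_{p\in K}\nu_p$ formal power series for each critical level $K$. These data are defined up to a finite ambiguity. Moreover, a single sequence of Borel Casimirs separates all orbits with vorticity of finite type.}

\medskip\noindent
{\bf Theorem C (= Theorem \ref{thm:nogo}).}
{\it Consider the smooth fields whose vorticity has finitely many critical points, all but one of them nondegenerate. No sequence of Borel Casimirs separates their orbits. These orbits also admit no Borel classification by countable structures, such as countable graphs labelled by sequences of real numbers.}

\begin{remark}
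The classification of generic orbits in \cite{IKM} uses the work of Dufour, Molino and Toulet \cite{DMT}. It was extended to surfaces with boundary by Kirillov \cite{Ki} and to non-orientable surfaces in \cite{IKK}, in both cases for simple Morse vorticities. For invariants of Hamiltonian systems with several nondegenerate saddles on one level see \cite{BF}. Degenerate critical points have been studied locally. Fran\c{c}oise \cite{Fr} treated isolated singularities in the complex analytic category, and Martynchuk and V\~u Ng\d{o}c \cite{MV} treated $A_k$ singularities in the smooth category; see \cite{KM,Ku} for unfoldings. Theorem B is a global smooth result for all singularities of finite multiplicity. Its reduction to a cohomological equation follows \cite{CV,Fr,MV}.
\end{remark}

Several tools come from other subjects. The distance \eqref{eq:d} was used on Reeb graphs by Bauer, Ge and Wang \cite{BGW}. The covers in Section \ref{sect:lift} are those of the Mapper construction \cite{SMC}. Di Fabio and Landi \cite{DL} compared simple Morse functions in the uniform norm modulo all diffeomorphisms, and Reeb graphs are viewed as metric measure spaces in \cite{OCM}. Recovering a metric measure space from integrals like \eqref{eq:sphere} is an idea of Gromov, and we use Vershik's argument for it \cite{Gr,Ve}. The last assertion of Theorem C relies on Hjorth's theory of turbulence \cite{Hj}; see \cite{FG} for non-classification results in smooth dynamics.

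\section{The phase space of the Euler equation}

\subsection{Cosets with continuous vorticity}

The Euler equation is Hamiltonian on the smooth dual $\g^*=\Omega^1(M)/\dd\Omega^0(M)$ of the Lie algebra of $\SDiff(M)$, and the coadjoint action is the pull-back \cite{AK}. We use the same letter for a $1$-form and its coset. The vorticity of $\alpha$ is $F=\dd\alpha/\omega$.

Fix closed forms $\zeta_1,\dots,\zeta_{2\varkappa}$ representing a basis of $H^1(M,\R)$. A coset is determined by its vorticity, which is any smooth function of zero mean, and by the numbers $\int_M\alpha\wedge\zeta_j$, which are arbitrary. Let $\cX$ be the completion of $\g^*$ in the norm
\[
\|\alpha\|=\|F\|_\infty+\sum_j\Big|\int_M\alpha\wedge\zeta_j\Big|.
\]
This is the space of cosets with continuous vorticity. Since $\int_M\alpha\wedge\dd v=\int_MvF\omega$, the functional $\int_M\alpha\wedge\zeta$ is bounded for each smooth closed form $\zeta$. In particular, every element of $\SDiff(M)$ acts on $\cX$ by a bounded operator. A \emph{continuous Casimir} is a continuous invariant function $\cX\to\R$.

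Let $\T=\R/\Z$. A continuous map $\theta\colon M\to\T$ has a cohomology class $[\theta]\in H^1(M,\R)$. Write $\theta=\theta_0+v$, with $\theta_0\colon M\to\T$ smooth and $v\colon M\to\R$ continuous, and put
\[
\langle\alpha,\theta\rangle=\int_M\alpha\wedge\dd\theta_0+\int_MvF\omega .
\]
By the identity above, this does not depend on the decomposition. The pairing is $\SDiff(M)$-invariant, linear in $\alpha$, and jointly continuous on $\cX\times C(M,\T)$. For a closed form $h$ it equals the cup product of $[h]$ and $[\theta]$.

\subsection{Shears}

Let $A\subset M$ be an open annulus with coordinates $(s,\vartheta)\in(s_1,s_2)\times\T$ in which $\omega=\dd s\wedge\dd\vartheta$. Denote by $h_A$ the coset of $\chi(s)\dd s$, where $\chi$ has compact support and integral $1$. It is Poincar\'e dual to the suitably oriented core of $A$. A smooth compactly supported function $T(s)$ defines the \emph{shear} $\Psi(s,\vartheta)=(s,\vartheta+T(s))$, an element of $\SDiff(M)$.

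\begin{lemma}\label{lem:shear}
Let $\alpha\in\g^*$ have vorticity $F$. Suppose that for each $s$ either $F(s,\cdot)$ is constant or $T(s)\in\Z$. Then $\Psi^*\alpha=\alpha-\big(\int_ATF\omega\big)h_A$ in $\g^*$.
\end{lemma}

\begin{proof}
The shear is the time-one map of $T\partial_\vartheta$. By Cartan's formula, $\Psi^*\alpha-\alpha$ equals $-\big(\int_0^{T(s)}F(s,\vartheta+\tau)\dd\tau\big)\dd s$ modulo exact forms. Under our assumption the integral is $T(s)\int_\T F(s,\tau)\dd\tau$.
\end{proof}

\section{Reeb spaces and coadjoint orbits}

\subsection{Continuous functions and measured Reeb spaces}

Let $F\in C(M)$. Formula \eqref{eq:d} defines a continuous pseudometric on $M$, and
\begin{equation}\label{eq:lip}
|F(x)-F(y)|\le d_F(x,y),\qquad |d_F-d_G|\le2\|F-G\|_\infty .
\end{equation}
Moreover, $d_F(x,y)=0$ exactly when $x$ and $y$ lie on one level. Indeed, a level with value $c$ lies in one path component of each open set $\{|F-c|<\eps\}$. Conversely, if $d_F(x,y)=0$, then $y$ lies in the component of $x$ in each compact set $\{|F-F(x)|\le\eps\}$, and a nested intersection of continua is connected.

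So the levels form a compact metric space $(\Gamma_F,d)$, and the projection $\pi\colon M\to\Gamma_F$ is a quotient map. We write $F=f\circ\pi$ and $\mu=\pi_*\omega$. For an open interval $I$, the components of $F^{-1}(I)$ are open unions of levels. Their images are the components of $f^{-1}(I)$, which are thus open and have diameter at most $|I|$.

The \emph{genus} $g(U)$ of an open set $U\subset M$ is half the rank of the intersection form on $H_1(U,\R)$. It is monotone in $U$. The genus $g(p)$ of a level $p\in\Gamma_F$ is the minimum of $g(\pi^{-1}B)$ over the open neighborhoods $B$ of $p$. Genus is additive on disjoint open sets, so at most $\varkappa$ levels have positive genus.

\begin{definition}
The \emph{measured Reeb space} of $F$ is $(\Gamma_F,d,f,\mu,g)$. An isomorphism of such spaces is a bijective isometry preserving $f$, $\mu$ and $g$.
\end{definition}

This space may have infinitely many branch points, and $\mu$ may have atoms. The next lemma is all that we need to know about its local structure.

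\begin{lemma}\label{lem:small}
There is $\eps_0>0$ such that for each nonempty open $V\subset\Gamma_F$ of diameter at most $\eps_0$ the following holds.
\begin{enumerate}
\item If $C,\gamma$ are $1$-cycles in $\pi^{-1}V$ and $C$ meets no level of positive genus, then $C\cdot\gamma=0$.
\item $g(\pi^{-1}V)=\max_{q\in V}g(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $p$ choose an open neighborhood $B_p$ with $g(\pi^{-1}B_p)=g(p)$. We claim that a cycle $C$ in $\pi^{-1}B_p$ which misses the level $p$ lies in the radical of the intersection form on $H_1(\pi^{-1}B_p)$. Take a smaller neighborhood $B$ of $p$ disjoint from $\pi(C)$. Since $g(\pi^{-1}B)=g(\pi^{-1}B_p)$, the cycles in $\pi^{-1}B$ span $H_1(\pi^{-1}B_p)$ modulo the radical. They are disjoint from $C$, and the claim follows.

Let $\eps_0$ be less than a Lebesgue number of the cover $\{B_p\}$, so that $V\subset B_p$ for some $p$. Statement i) is trivial if $g(p)=0$ and follows from the claim otherwise. In ii) the inequality $\ge$ holds by definition. If $p\in V$, then $g(\pi^{-1}V)\le g(p)$. If $p\notin V$, then $g(\pi^{-1}V)=0$ by the claim.
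\end{proof}

\subsection{Lifting isomorphisms to the surface}\label{sect:lift}

\begin{proposition}\label{prop:lift}
Let $F,G\in C(M)$ have isomorphic measured Reeb spaces. Identify both with $\Gamma$, and let $\pi,\pi'\colon M\to\Gamma$ be the projections. For each $\eps>0$ there are $\Phi\in\SDiff(M)$ and finitely many disjoint smooth circles cutting $M$ into compact surfaces $S_a$, such that
\begin{enumerate}
\item each set $\pi(S_a)\cup\pi'(\Phi(S_a))$ has diameter at most $\eps$;
\item each of the circles is Poincar\'e dual to $[\theta\circ\pi]$ for some $\theta\in C(\Gamma,\T)$.
\end{enumerate}
In particular, $\|G\circ\Phi-F\|_\infty\le\eps$.
\end{proposition}

\begin{proof}
We may assume that $2\eps\le\eps_0$ for both functions. The plan is to cut $M$ into pieces whose adjacencies, genera and areas can be read from $\Gamma$.

\smallskip\noindent\emph{Step 1: a cover.}
Cover $\R$ by a chain of open intervals $I_j$, $j\in\Z$, of length at most $\eps$, ordered from left to right, in which only consecutive intervals meet. Choose them so that no overlap contains a value $f(p)$ with $g(p)>0$. From the components of the sets $f^{-1}(I_j)$ select a minimal finite cover $\{V_a\}$ of $\Gamma$, and put $U_a=\pi^{-1}V_a$. The sets $U_a$ are open and connected, and no three of them have a common point. Call $a\ne b$ \emph{adjacent} if $W_{ab}=U_a\cap U_b$ is nonempty.

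We claim that $W_{ab}$ is connected. Let $U_a,U_b$ lie over $I_j,I_{j+1}$, and let $I_j\cap I_{j+1}=(s,t)$. A component $W$ of $W_{ab}$ is a component of $\{s<F<t\}$. Hence $F\in\{s,t\}$ on $\partial W$, with $F=s$ on $\partial W\cap U_a$ and $F=t$ on $\partial W\cap U_b$. Define a continuous map $\theta_W\colon M\to\T$ by
\[
\theta_W=\frac{F-s}{t-s}\bmod 1\quad\text{on }W,\qquad \theta_W=0\quad\text{off }W.
\]
It is constant on levels, so it descends to $\Gamma$. It has continuous real lifts $v_a$ on $U_a$ and $v_b$ on $U_b$. Both equal $(F-s)/(t-s)$ on $W$, while off $W$ we have $v_a=0$ and $v_b=1$.

Suppose $W\ne W_{ab}$. Go from $W$ to $W_{ab}\setminus W$ inside $U_b$ and return inside $U_a$. This gives a loop $\gamma$ on which $\theta_W$ has degree $1$. For a smooth approximation of $\theta_W$, the preimage of a regular value near $1/2$ is then a cycle $C\subset W$ with $C\cdot\gamma=\pm1$. This contradicts Lemma \ref{lem:small}\,i) for $V_a\cup V_b$.

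\smallskip\noindent\emph{Step 2: the circles.}
Consider decompositions of $M$ into compact, possibly disconnected, smooth subsurfaces $S_a\subset U_a$ with disjoint interiors. They exist. Indeed, the sets $U_a$ over even $j$ are pairwise disjoint, and so are those over odd $j$. It suffices to cut $M$ along a regular level set $\{\chi=c\}$, $0<c<1$, of a smooth function $\chi$ equal to $0$ off the even sets and to $1$ off the odd ones. In any decomposition, $C_{ab}=S_a\cap S_b$ is a union of circles in $W_{ab}$, and $W_{ab}\subset S_a\cup S_b$.

Choose a decomposition with the fewest circles. If $C_{ab}$ had more than one circle, then, as $W_{ab}$ is connected, two different circles could be joined by an embedded arc in $W_{ab}$ with interior disjoint from $C_{ab}$. Say it lies in $S_a$. Transferring a thin band around it from $S_a$ to $S_b$ would reduce the number of circles.

Also, $C_{ab}\ne\emptyset$ for adjacent $a,b$. Otherwise $S_b\cap U_a$ would be open and closed in $U_a$. It is not all of $U_a$, since the cover is minimal, so it would be empty. The same holds for $S_a\cap U_b$, which contradicts $W_{ab}\ne\emptyset$. Thus $C_{ab}$ is one circle.

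For $W=W_{ab}$, the function equal to $v_a$ on $S_a$, to $v_b-1$ on $S_b$, and to $0$ on the other pieces is a real lift of $\theta_W$. It is continuous except for a unit jump across $C_{ab}$. This proves ii).

\smallskip\noindent\emph{Step 3: the genera.}
The set $U_a$ is obtained from $S_a$ by attaching the pairwise disjoint surfaces $S_b\cap U_a\subset W_{ab}$, each along one circle. Therefore $S_a$ is connected, and by the Mayer--Vietoris sequence $H_1(U_a)$ is spanned by cycles in $S_a$ and cycles in the attached surfaces. The latter lie in the radical, by Lemma \ref{lem:small}\,i). So the genus of $S_a$ is $g(U_a)=\max_{V_a}g$.

\smallskip\noindent\emph{Step 4: the areas.}
Choose finitely many disjoint closed discs in $W_{ab}$ which cover more than half of its area. As $W_{ab}$ is connected, an isotopy compactly supported in $W_{ab}$ carries all of them to a prescribed side of $C_{ab}$. Applying the inverse isotopy to $C_{ab}$, we can give either side more than half of the area. By continuity, we can move $C_{ab}$ so that it bisects the area of $W_{ab}$. After doing so for all adjacent pairs we have
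\[
\int_{S_a}\omega=\mu(V_a)-\frac12\sum_{b\ne a}\mu(V_a\cap V_b).
\]

\smallskip\noindent\emph{Step 5: the diffeomorphism.}
Repeat the construction for $\pi'$, with the same cover $\{V_a\}$. We get connected pieces $S_a'\subset\pi'^{-1}V_a$ with the same adjacencies, genera and areas. By the classification of surfaces there is an orientation-preserving diffeomorphism $\Phi_0$ of $M$ with $\Phi_0(S_a)=S_a'$ for all $a$. The form $\Phi_0^*\omega-\omega$ has zero integral over each $S_a$, so it has a primitive whose pull-back to the circles vanishes. The corresponding Moser vector field is tangent to the circles. Its flow corrects $\Phi_0$ to a symplectomorphism $\Phi$ with $\Phi(S_a)=S_a'$. The set in i) lies in $V_a$.
\end{proof}

\subsection{Circulation spaces}

\begin{definition}
The \emph{circulation space} of $\alpha\in\cX$ is the measured Reeb space $\Gamma$ of its vorticity, together with the functional
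\[
\cc\colon C(\Gamma,\T)\to\R,\qquad \cc(\theta)=\langle\alpha,\theta\circ\pi\rangle .
\]
Isomorphisms of circulation spaces are required to preserve $\cc$.
\end{definition}

\begin{example}\label{ex:graph}
Let $\alpha$ have simple Morse vorticity, and let $c(p)$ be its circulation over a regular level $p$. If $\theta$ is a smooth function of $f$ on an edge $e$ and vanishes off a compact part of its interior, then $\cc(\theta)=-\int_ec\,\dd\theta$ by Fubini's theorem. Letting $\dd\theta$ concentrate at a point, we see that $\cc$ determines the circulation function $c$ of \cite{IKM,IK}.
\end{example}

In general $\cc$ does not see the periods of $\alpha$ along handles lying in one level. The next proof shows that they can be changed at will, by adding a weak vortex and carrying it many times around the handle.

\begin{theorem}\label{thm:insep}
If $\alpha,\beta\in\cX$ have isomorphic circulation spaces, then there are smooth cosets $\alpha_n\to\alpha$ and $\beta_n\to\beta$, converging in $\cX$, such that $\alpha_n$ and $\beta_n$ lie on one coadjoint orbit for every $n$.
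\end{theorem}

\begin{proof}
Let $F,G$ be the vorticities, and keep the notation of Proposition \ref{prop:lift}. Fix maps $\theta_1,\dots,\theta_l\in C(\Gamma,\T)$ such that the classes $[\theta_i\circ\pi]$ form a basis of the span of all classes $[\theta\circ\pi]$ in $H^1(M,\R)$. Fix closed forms $h_i$ with $\langle h_i,\theta_j\circ\pi\rangle=\delta_{ij}$.

Given $\eps$, take $\Phi$ and $S_a$ from the proposition. The oscillation of $F$ on each $S_a$ is at most $\eps$. So there is a smooth function $F'$ of zero mean, locally constant outside thin collars of the circles, with $\|F'-F\|_\infty\le4\eps$. Then $G'=F'\circ\Phi^{-1}$ satisfies $\|G'-G\|_\infty\le5\eps$. Let $\alpha',\beta'\in\g^*$ have vorticities $F',G'$ and the same integrals against the $\zeta_j$ as $\alpha,\beta$. Thus $\alpha'\to\alpha$ and $\beta'\to\beta$ as $\eps\to0$, and $h=\Phi^*\beta'-\alpha'$ is closed. Since $\pi\circ\Phi^{-1}\to\pi'$ uniformly,
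\[
\langle h,\theta_i\circ\pi\rangle
=\langle\beta',\theta_i\circ\pi\circ\Phi^{-1}\rangle-\langle\alpha',\theta_i\circ\pi\rangle
\longrightarrow\langle\beta,\theta_i\circ\pi'\rangle-\langle\alpha,\theta_i\circ\pi\rangle=0 .
\]
Add $\sum_i\langle h,\theta_i\circ\pi\rangle h_i$ to $\alpha'$. We still have $\alpha'\to\alpha$, and the new $h$ has zero cup product with every $[\theta\circ\pi]$.

Now fix $\eps$. By Proposition \ref{prop:lift}\,ii), the homology class dual to $h$ has zero intersection with each cutting circle. It is therefore a real linear combination of simple closed curves disjoint from the collars. Put these curves in general position and take thin annuli $A_k$ around them. Then $h=\sum_k\lambda_kh_{A_k}$, and $F'$ is constant on each $A_k$. Choose a closed disc $D_k\subset A_k$ disjoint from the other annuli, and a disc $D_0$ disjoint from all of them. Let $\xi\in\g^*$ have vorticity supported in these discs, with $\int_{D_k}\dd\xi=-\lambda_k$ for $k\ne0$. The disc $D_0$ serves to make the total vorticity zero.

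Let $\Psi_k$ be a shear in $A_k$ with $T=1$ on $D_k$ and $\int T\dd s=0$. By Lemma \ref{lem:shear}, it fixes $\alpha'$ and all closed cosets, while $\Psi_k^*\xi=\xi+\lambda_kh_{A_k}$. So the composition $\Psi$ of these shears satisfies, for every positive integer $N$,
\[
(\Psi^N)^*\Big(\alpha'+\frac{\xi}{N}\Big)=\alpha'+\frac{\xi}{N}+h=\Phi^*\Big(\beta'+\frac{(\Phi^{-1})^*\xi}{N}\Big).
\]
The two cosets in parentheses lie on one orbit. They are as close to $\alpha$ and $\beta$ as we wish, if we first take $\eps$ small and then $N$ large.
\end{proof}

\section{Continuous Casimirs of the 2D Euler equation}

With $\alpha\in\cX$ we associate countably many functions of points of $M$, called \emph{observables}. The first two are $F(x)$ and $d_F(x,y)$. Next, for $1\le k\le\varkappa$, we take the radius at which a ball acquires $k$ handles:
\[
R_k(x)=\inf\big\{r>0:\ g(\{y: d_F(x,y)<r\})\ge k\big\}.
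\]
The genus of the level through $x$ is the number of $k$ with $R_k(x)=0$. Finally, for each polynomial $P$ in $m\ge1$ variables with coefficients in $\mathbb Q+\mathrm i\mathbb Q$, put $z(y)=P\big(d_F(x_1,y),\dots,d_F(x_m,y)\big)$ and
\[
w_P(x_1,\dots,x_m)=\min_M|z|\cdot\arctan\Big\langle\alpha,\frac{\arg z}{2\pi}\Big\rangle ,
\]
with $w_P=0$ if $z$ has a zero.

\begin{definition}
A \emph{multipoint enstrophy} is an integral $\int_{M^n}Q\ \omega(x_1)\cdots\omega(x_n)$, where $Q$ is a finite product of observables, each evaluated at some of the points $x_1,\dots,x_n$. Repetitions and the empty product are allowed.
\end{definition}

\begin{theorem}\label{thm:main}
For $\alpha,\beta\in\cX$ the following are equivalent.
\begin{enumerate}
\item All multipoint enstrophies of $\alpha$ and $\beta$ coincide.
\item The circulation spaces of $\alpha$ and $\beta$ are isomorphic.
\item There are smooth cosets $\alpha_n\to\alpha$ and $\beta_n\to\beta$ in $\cX$ with $\alpha_n,\beta_n$ on one orbit for each $n$.
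\item Every continuous Casimir takes the same value at $\alpha$ and $\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication ii)$\Rightarrow$iii) is Theorem \ref{thm:insep}, and iii)$\Rightarrow$iv) is immediate.

For iv)$\Rightarrow$i) we check that multipoint enstrophies are continuous Casimirs. Invariance is clear. As $M$ is compact, it suffices to show that each observable is jointly continuous in $\alpha$ and the points. For $F$ and $d_F$ this follows from \eqref{eq:lip}. Monotonicity of the genus gives
\[
R_k^G(y)\le R_k^F(x)+d_F(x,y)+2\|F-G\|_\infty ,
\]
which settles $R_k$. The function $z\in C(M,\mathbb C)$ depends continuously on $\alpha,x_1,\dots,x_m$. So $w_P$ is continuous where $\min|z|>0$, by continuity of the pairing. It is continuous elsewhere because $|w_P|\le\frac\pi2\min|z|$.

It remains to prove i)$\Rightarrow$ii). Give $M^\N$ the product probability measure. Let $E_\alpha\colon M^\N\to\R^\N$ send a sequence to the list of values of all observables at all tuples of its terms. This map is continuous and its coordinates are bounded. Their mixed moments are the multipoint enstrophies. By the Weierstrass theorem, i) implies that $E_\alpha$ and $E_\beta$ have the same distribution.

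By the law of large numbers, almost every sequence is equidistributed in $M$. Choose a compact set $Z$ of such sequences, of measure greater than $1/2$. The compact sets $E_\alpha(Z)$ and $E_\beta(Z)$ both have probability greater than $1/2$, so they meet. We obtain equidistributed sequences $(x_i)$ and $(y_i)$ with $E_\alpha((x_i))=E_\beta((y_i))$.

The images of these sequences are dense in the two Reeb spaces and have the same mutual distances. Hence $\pi(x_i)\mapsto\pi'(y_i)$ extends to a bijective isometry. It preserves $\mu$ by equidistribution. All observables descend to continuous functions on powers of the Reeb spaces, so the isometry preserves them too. In particular it preserves $f$ and $g$.

Identify the two spaces with $\Gamma$. The equality of the $w_P$ shows that the two functionals $\cc$ agree on $\arg z/2\pi$ for every nowhere vanishing $z=P(d(p_1,\cdot),\dots,d(p_m,\cdot))$. The real functions $d(p,\cdot)$ separate the points of $\Gamma$. By the Stone--Weierstrass theorem, such $z$ approximate $e^{2\pi\mathrm i\theta}$ uniformly for any $\theta\in C(\Gamma,\T)$. Since the functionals are continuous, they coincide.
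\end{proof}

\begin{corollary}\label{cor:dense}
On each compact subset of $\cX$, every continuous Casimir is a uniform limit of linear combinations of multipoint enstrophies.
\end{corollary}

\begin{proof}
A product of multipoint enstrophies is again one, so their linear span is a unital algebra of continuous functions. A continuous Casimir takes equal values at any two points which this algebra does not separate. Apply the Stone--Weierstrass theorem.
\end{proof}

\begin{corollary}
Two functions $F,G\in C(M)$ satisfy $\inf_{\Phi\in\SDiff(M)}\|G\circ\Phi-F\|_\infty=0$ if and only if their measured Reeb spaces are isomorphic. On the sphere this holds if and only if their integrals \eqref{eq:sphere} coincide.
\end{corollary}

\begin{proof}
If the infimum is zero, the integrals formed from $F$, $d_F$ and the $R_k$ coincide by continuity. Their coincidence gives an isomorphism of measured Reeb spaces, by the proof of i)$\Rightarrow$ii). Such an isomorphism makes the infimum zero, by Proposition \ref{prop:lift}. On the sphere there are no $R_k$.
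\end{proof}

\begin{corollary}\label{cor:morse}
Two smooth cosets with simple Morse vorticities lie on one coadjoint orbit if and only if their multipoint enstrophies coincide.
\end{corollary}

\begin{proof}
By \cite{IKM}, see also \cite[Theorem 3.16]{IK}, the orbit of such a coset is determined by its Reeb graph with the function $f$, the measure $\mu$ and the circulation function. Apply Theorem \ref{thm:main} and Example \ref{ex:graph}.
\end{proof}

\section{Coadjoint orbits of finite type}

We turn to individual orbits. In this section all data are smooth, and spaces of functions, forms and cosets carry the $C^\infty$ topology. A form is \emph{flat} on a set if it vanishes there with all its derivatives.

\subsection{Invariants of critical levels}

The multiplicity of a critical point $p$ of $F$ is $\nu_p=\dim\R[[x,y]]/(F_x,F_y)$. Germs of infinite multiplicity form a set of infinite codimension \cite{To,AGV}. Fix a function $F$ of finite type and a Riemannian metric. We recall some standard facts from the same sources.

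At a critical point $p$, the ideal $(F_x,F_y)$ of smooth germs contains all monomials of degree $\nu_p$. So there are finitely many critical points, and $|\nabla F|$ is bounded below by a multiple of a power of the distance $r$ to them. Near each of them $F$ is a polynomial in suitable smooth coordinates. The local structure of real algebraic curves then gives the following.

\begin{itemize}
\item[(F1)] Each critical level $K$ is a finite graph, possibly one point, and is a deformation retract of a neighborhood. Its vertices are the critical points on it. Its edges, the \emph{separatrices}, are $C^1$ up to their ends, and two branches at a vertex have finite order of contact. The complement of the union $\cK$ of the critical levels consists of finitely many cylinders $M_e$, fibred by level circles of bounded length.
\item[(F2)] Let $\delta$ be the distance to $\cK$. There are $C,N$ such that $\delta(y)^N\le C\delta(x)$ whenever $x,y$ lie on one level. This follows from the \L ojasiewicz inequalities $c\,\delta^N\le|F-F(K)|\le C\delta$, valid near each $K$.
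\item[(F3)] Let $X$ be the Hamiltonian field of $F$, and let $Y=\nabla F/|\nabla F|^2$. Each derivative of $Y$ grows at most as a power of $1/r$. Each coordinate derivative of a function $u$ is a linear combination of the functions $X^jY^ku$, with coefficients of such growth.
\end{itemize}

For a $2$-form $\sigma$ put $\eta_k=L_Y^k\,i_Y\sigma$ off the critical points. Near a regular point choose coordinates $(s,t)$ with $t=F+\mathrm{const}$ and $Y=\partial_t$. If $\sigma=b\,\dd t\wedge\dd s$, then
\begin{equation}\label{eq:box}
\eta_k=(\partial_t^kb)\,\dd s,\qquad \sigma-\dd F\wedge\dd u=(b-\partial_su)\,\dd t\wedge\dd s .
\end{equation}

\begin{definition}
For a critical level $K$, let $\cN_K$ be the space of forms $\dd F\wedge\dd u+\rho$, where $u\in C^\infty(M)$ and $\rho\in\Omega^2(M)$ is flat on $K$. Put $\cH_K=\Omega^2(M)/\cN_K$.
\end{definition}

Multiplication by smooth functions of $t=F-F(K)$ makes $\cH_K$ a module over $\R[[t]]$. Its local counterpart is the formal Brieskorn module $\mathcal B_p=\widehat\Omega^2_p/\dd F\wedge\dd\widehat\Omega^0_p$, where hats denote formal forms at $p$. By the theorem of Brieskorn and Sebastiani in its formal version, $\mathcal B_p$ is a free $\R[[t]]$-module of rank $\nu_p$ \cite{Br,Se,Ma}. (The real statement follows from the complex one by complexification.)

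\begin{proposition}\label{prop:module}
The module $\cH_K$ is free of rank $b_1(K)+\sum_{p\in K}\nu_p$. The subspace $\cN_K$ is closed in $\Omega^2(M)$.
\end{proposition}

\begin{proof}
Let $\cF$ be the space of $2$-forms flat at the vertices of $K$. By Borel's lemma, Taylor expansion gives an exact sequence
\[
0\to\cF/(\cF\cap\cN_K)\to\cH_K\to\bigoplus_{p\in K}\mathcal B_p\to0 .
\]
For $\sigma\in\cF$ the forms $\eta_k$ are smooth near $K$ and flat at its vertices, by (F3). Define
\[
\Pi\colon\cF\to\operatorname{Hom}\big(H_1(K),\R[[t]]\big),\qquad \Pi(\sigma)(z)=\sum_{k\ge0}\frac{t^k}{k!}\int_z\eta_k .
\]
Each coefficient is continuous in $\sigma$, and by the Leibniz rule $\Pi$ commutes with multiplication by functions of $t$. Using forms $\phi(t)\chi(s)\,\dd t\wedge\dd s$ supported near one point of a separatrix, we see that $\Pi$ is onto. So the first assertion will follow from
\begin{equation}\label{eq:ker}
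\ker\Pi=\cF\cap\cN_K .
\end{equation}

We first recall why a formal series $u$ at $p$ with $\dd F\wedge\dd u=0$ is a series in $t$. As $\nu_p<\infty$, the series $F_x,F_y$ are coprime. Hence $\dd u=(Du)\,\dd F$ for a series $Du$, which again satisfies $\dd F\wedge\dd(Du)=0$. Subtracting a series in $t$, we may assume that all $D^ku$ vanish at $p$. If $u\ne0$, then all $D^ku$ are nonzero and their orders strictly decrease, which is impossible.

By \eqref{eq:box}, for $\sigma\in\cF$ the form $\sigma-\dd F\wedge\dd u$ is flat on the separatrices if and only if
\begin{equation}\label{eq:jets}
\dd(Y^ku)=\eta_k\quad\text{along the separatrices, for all }k\ge0 .
\end{equation}
Suppose $\sigma-\dd F\wedge\dd u$ is flat on $K$. Near each vertex, $u$ is then a smooth function of $t$ plus a function flat at that vertex. So $Y^ku$ extends continuously to $K$, and \eqref{eq:jets} gives $\Pi(\sigma)=0$.

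Conversely, let $\Pi(\sigma)=0$. If $K$ is a point, then $\sigma\in\cN_K$ by definition. Otherwise choose continuous functions $u_k$ on $K$ with $\dd u_k=\eta_k$ on the separatrices. The conditions $Y^ku=u_k$ prescribe an infinite jet along the separatrices, and we must realize it by a smooth function $u$. By a partition of unity this is a local question, and away from the vertices it is answered by Borel's lemma.

Place a vertex $p$ at the origin of a chart. Subtracting a function $\phi(t)$ with $\phi^{(k)}(0)=u_k(p)$, we may assume that all $u_k(p)$ vanish. Then $u_k=O(r^\infty)$, and by (F3) every component of the prescribed jet is $O(r^\infty)$. Extend it by the zero jet at $p$. We check the hypothesis of Whitney's extension theorem. Let $x,y\in K$ be near $p$, put $R=\max(|x|,|y|)$, and fix $N$ larger than all orders of contact of the branches. If $|x-y|\ge R^N$, all Taylor remainders between $x$ and $y$ are $O(R^\infty)=O(|x-y|^\infty)$. Otherwise $x$ and $y$ lie on one branch and are joined in it by an arc of length at most $2|x-y|$. Repeated integration along this arc bounds each remainder of order $l$ by $C|x-y|^{l+1}$. So $u$ exists. The form $\sigma-\dd F\wedge\dd u$ is flat on the separatrices, hence on their closure $K$. This proves \eqref{eq:ker}.

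For the second assertion, put $\cN'=\dd F\wedge\dd\Omega^0(M)+\cF$. This is the space of forms with zero image in every $\mathcal B_p$. It is closed, because a continuous linear map between products of lines, here $u\mapsto\dd F\wedge\dd u$ on formal series, has closed range. Let $\sigma_n\in\cN_K$ tend to $\sigma$. Then $\sigma\in\cN'$. By the open mapping theorem, $\sigma-\sigma_n=\dd F\wedge\dd v_n+\rho_n$ with $\rho_n\to0$ in $\cF$. All $\rho_n$ are congruent to $\sigma$ modulo $\cN_K$, so $\Pi(\rho_n)$ does not depend on $n$. It is therefore zero, and $\sigma\in\cN_K$.
\end{proof}

\begin{example}
For a figure eight the rank is $2+1=3$. This agrees with the three independent series in the expansion of a log-smooth measure at a $3$-valent vertex \cite{IK}. For the minimum of $y^2+x^4$ the rank is $0+3$, in agreement with \cite{MV}.
\end{example}

\begin{lemma}\label{lem:cohom}
Suppose $\sigma\in\cN_K$ for every $K$, and $\int_{M_e}F^i\sigma=0$ for all $e$ and all $i\ge0$. Then $\sigma=\dd F\wedge\dd u$ for some $u\in C^\infty(M)$.
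\end{lemma}

\begin{proof}
Forms $\dd F\wedge\dd u$ have zero moments by Fubini's theorem. Subtracting one of them, we may assume that $\sigma$ is flat on $\cK$. On $M_e$ we have $\sigma=\dd F\wedge\eta_0$. The integral of $\eta_0$ over a level circle of $M_e$ is a bounded continuous function of $F$ with zero moments, so it vanishes.

Choose a trajectory of $Y$ in $M_e$. It crosses each level circle once. Let $u$ be the function on $M_e$ which vanishes on this trajectory and satisfies $\dd u=\eta_0$ along the circles. Then $Y^ku$ also vanishes on the trajectory, and $\dd(Y^ku)=\eta_k$ along the circles. The forms $\eta_k$ and their derivatives are $O(\delta^\infty)$. By (F2) and the bound on lengths, $Y^ku=O(\delta^\infty)$. The same estimate holds for $X^jY^ku=X^{j-1}(\eta_k(X))$, $j\ge1$, and hence, by (F3), for all derivatives of $u$. So these functions, extended by zero to $\cK$, form a smooth solution on $M$.
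\end{proof}

\subsection{Classification of orbits}

\begin{definition}
Let $\beta\in\g^*$ have vorticity $G$. A \emph{marking} of $\beta$ by $F$ is an orientation-preserving diffeomorphism $\Psi$, not necessarily symplectic, with $G\circ\Psi=F$. The list $I(\beta,\Psi)$ consists of
\begin{enumerate}[label=\alph*)]
\item the moments $\int_{M_e}F^i\,\Psi^*\omega$, for all $e$ and all $i\ge0$;
\item the circulations $\int_z\Psi^*\beta$, for $z\in H_1(\cK)$;
\item the class of $\Psi^*\omega$ in $\cH_K$, for each critical level $K$.
\end{enumerate}
\end{definition}

Once a basis of $\cH_K$ is fixed, item c) is a collection of $b_1(K)+\sum_{p\in K}\nu_p$ power series.

\begin{theorem}\label{thm:finite}
Let $F$ have finite type, and consider the cosets which admit a marking by $F$.
\begin{enumerate}
\item Two of them, $\beta_0$ and $\beta_1$, lie on one orbit if and only if $I(\beta_0,\Psi_0)=I(\beta_1,\Psi_1)$ for some markings.
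\item For each $\beta$, the list $I(\beta,\Psi)$ takes finitely many values as $\Psi$ varies.
\end{enumerate}
\end{theorem}

We need Tougeron's determinacy argument \cite{To} in the following form.

\begin{lemma}\label{lem:det}
Let $k\ge2\max_p\nu_p$.
\begin{enumerate}
\item If $F_n\to F$ and $F_n$ has the same $k$-jet as $F$ at each critical point of $F$, then for large $n$ we have $F_n=F\circ\Theta_n$ with diffeomorphisms $\Theta_n\to\id$.
\item Let $F_\tau$, $\tau\in[0,1]$, be a smooth family of germs at a critical point $p$, all with the same $k$-jet as $F$. Then $F_\tau=F\circ\Theta_\tau$ for a smooth family of germs of diffeomorphisms fixing $p$, with $\Theta_\tau=\id$ whenever $F_\tau=F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monomials of degree $2\nu_p$ lie in $(F_x,F_y)^2$. By Taylor's formula and a partition of unity, the difference $F_n-F$ or $F_\tau-F$ can be written as $(A\nabla F,\nabla F)$. Here $A$ is a field of endomorphisms which vanishes at the critical points and depends linearly and continuously on the difference. Write $F(\exp_xv)=F(x)+(\nabla F,v)+(Q(x,v)v,v)$, and look for $\Theta(x)=\exp_x(U\nabla F)$. It suffices to solve
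\[
U+U^*Q(x,U\nabla F)\,U=A .
\]
For small $A$ the implicit function theorem gives a solution, smooth in $(x,A)$ and zero for $A=0$. In case ii), $U\nabla F=O(r^2)$, so $\Theta_\tau$ is a local diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
i) Necessity is clear. For sufficiency put $\omega_j=\Psi_j^*\omega$ and $\alpha_j=\Psi_j^*\beta_j$. We need a diffeomorphism taking $(\omega_1,\alpha_1)$ to $(\omega_0,\alpha_0)$. Lemma \ref{lem:cohom} gives $\omega_1-\omega_0=\dd F\wedge\dd u$. Let $\omega_\tau=\omega_0+\tau(\omega_1-\omega_0)$, and define $Z_\tau$ by $i_{Z_\tau}\omega_\tau=u\,\dd F$. The flow of $Z_\tau$ pulls $\omega_1$ back to $\omega_0$, and it preserves $F$ and each separatrix. So we may assume that $\omega_1=\omega_0$.

Now $\alpha_1-\alpha_0$ is closed and has zero periods on $\cK$, so it is exact near $\cK$. Its class thus comes from the compactly supported cohomology of the cylinders, that is, $\alpha_1-\alpha_0=\sum_e\lambda_eh_{M_e}$. In action-angle coordinates on $M_e$, the vorticity is a nonconstant function of $s$ alone. Choose a shear of $M_e$ with $\int TF\omega_0=\lambda_e$. By Lemma \ref{lem:shear}, the product of these shears takes $\alpha_1$ to $\alpha_0$.

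\smallskip
ii) Two markings differ by an orientation-preserving diffeomorphism preserving $F$. In the group of these, consider the subgroup fixing each critical point, each oriented separatrix and each cylinder. It has finite index. Take $k$ as in Lemma \ref{lem:det}. The $k$-jets of diffeomorphisms at $p$ preserving the $k$-jet of $F$ form a real algebraic group $L_p$, which has finitely many components. Requiring the jet at each $p$ to lie in the identity component of $L_p$, we again get a subgroup of finite index. An element $\Psi$ of this subgroup does not change the data a) and b). It suffices to show that $\Psi^*\sigma-\sigma\in\cN_K$ for every $2$-form $\sigma$.

First suppose that $\Psi$ is the time-one map of a field $Z_\tau$ with $Z_\tau F=0$. By Cartan's formula, $\Psi^*\sigma-\sigma=\dd\zeta$ with $\zeta\wedge\dd F=0$. Since $F_x,F_y$ are coprime, $\zeta$ is formally divisible by $\dd F$ at each critical point. By Borel's lemma, $\zeta=u\,\dd F+\zeta'$ with $\zeta'$ flat at the critical points. Then $\zeta'=\zeta'(Y)\,\dd F$, and $\zeta'(Y)$ is smooth by (F3). Hence $\dd\zeta\in\cN_K$.

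In general, join the identity to the germ of $\Psi$ at $p$ by a smooth path of germs $\Psi_\tau$ with $k$-jets in $L_p$. Lemma \ref{lem:det}\,ii) gives $F\circ\Psi_\tau=F\circ\Theta_\tau$ with $\Theta_0=\Theta_1=\id$. The path $\Psi_\tau\circ\Theta_\tau^{-1}$ has the same ends and preserves $F$. Its generating field annihilates $F$, and still does after multiplication by a cutoff function. By the previous paragraph we may therefore assume that $\Psi=\id$ near all critical points.

Along a separatrix take a thin strip with coordinates $(s,t)$, whose ends lie where $\Psi=\id$. In it $\Psi(s,t)=(\psi(s,t),t)$. If $\sigma=b\,\dd t\wedge\dd s$, then $\Psi^*\sigma-\sigma=\dd F\wedge\dd u$ with $u=\int_s^{\psi(s,t)}b(s',t)\,\dd s'$. These functions vanish near the ends of the strips, so they combine into a solution on a neighborhood of $K$.
\end{proof}

Theorem \ref{thm:finite} treats one diffeomorphism class of vorticities at a time. We now put all the classes together.

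\begin{theorem}\label{thm:borel}
Two orbits with vorticities of finite type coincide if they have the same closure in $\g^*$. Consequently, if $\{\mathcal U_j\}$ is a countable base of the topology of $\g^*$, the indicator functions of the open sets $\SDiff(M)\cdot\mathcal U_j$ are Borel Casimirs separating all such orbits.
\end{theorem}

\begin{proof}
Let $\alpha,\beta$ have vorticities $F,G$ of finite type, and let each lie in the closure of the orbit of the other. Take $\Phi_n\in\SDiff(M)$ with $\Phi_n^*\alpha\to\beta$, so that $F_n=F\circ\Phi_n\to G$. For large $n$ all critical points of $F_n$ lie near those of $G$. Those near a critical point $q$ of $G$ have total multiplicity at most $\nu_q$. This is the upper semicontinuity of multiplicity, a standard consequence of the Malgrange preparation theorem. By symmetry, the total multiplicities of $F$ and $G$ are equal. So there is at least one critical point of $F_n$ near each $q$, and, by symmetry again, exactly one.

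Take $k$ at least twice the largest multiplicity. Consider the tuples of $k$-jets of $F$ and of $G$ at their critical points, in oriented charts. Let $O_F,O_G$ be their orbits under the Lie group generated by permutations and by $k$-jets of orientation-preserving changes of charts. We have shown that $O_G\subset\overline{O_F}$, and likewise $O_F\subset\overline{O_G}$. The action is semialgebraic, so its orbits are locally closed embedded submanifolds. Hence $O_F=O_G$, and the tuple of $F_n$ is carried to that of $G$ by group elements tending to the identity. Realize these elements, and the displacements of the critical points, by diffeomorphisms tending to the identity. Lemma \ref{lem:det}\,i), applied to $G$, then gives diffeomorphisms $\Theta_n\to\id$ with $F_n\circ\Theta_n=G$.

Thus $\Psi_n=\Phi_n\circ\Theta_n$ are markings of $\alpha$ by $G$, with $\Psi_n^*\omega=\Theta_n^*\omega\to\omega$ and $\Psi_n^*\alpha\to\beta$. By Theorem \ref{thm:finite}\,ii), $I(\alpha,\Psi_n)$ is constant along a subsequence. Moments and circulations are continuous, and the spaces $\cN_K$ are closed. So this constant value is $I(\beta,\id)$, and Theorem \ref{thm:finite}\,i) applies. For the last assertion, note that orbits meeting the same sets $\mathcal U_j$ have the same closure.
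\end{proof}

\section{Examples and open questions}

\subsection{One critical point of infinite multiplicity}

\begin{theorem}\label{thm:nogo}
On any $M$ there is a family $\alpha_a\in\g^*$, $a\in(0,1)^\N$, continuous in the $C^\infty$ topology, with the following properties. Each vorticity has finitely many critical points, all but one of them nondegenerate. No sequence of Borel Casimirs separates the orbits of the $\alpha_a$. No Borel assignment of countable structures to the $\alpha_a$ gives isomorphic structures exactly to those on one orbit.
\end{theorem}

\begin{proof}
Choose $\alpha$ whose vorticity $F$ equals $\mathrm{const}+e^{-1/r^2}$ on a Darboux disc $D$ with center $p$ and polar radius $r$, and is Morse elsewhere. Let $\varphi^\tau$ be a Hamiltonian flow on the plane, compactly supported in $\{1/2<r<1\}$, which for $0\le\tau\le1$ translates the circle $\{r=3/4\}$ by $(\tau/10,0)$. We index sequences by $n\ge n_0$, where $\{r\le2^{-n_0}\}$ lies inside $D$. For a bounded sequence $a$ define
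\[
\Phi_a(x)=2^{-n}\varphi^{a_n}(2^nx)\quad\text{for }2^{-n-1}\le|x|\le2^{-n},
\]
and $\Phi_a=\id$ elsewhere. These are area-preserving homeomorphisms, smooth off $p$, with $\Phi_a\Phi_b=\Phi_{a+b}$. Their derivatives of order $k\ge1$ are $O(r^{1-k})$, uniformly for $|a_n|\le1$. Hence $F_a=F\circ\Phi_a^{-1}$ is smooth, has the same critical points as $F$, and depends continuously on $a\in(0,1)^\N$. Let $\alpha_a$ be the sum of $\alpha$ and a primitive of $(F_a-F)\omega$ supported in $D$.

Let $\mathcal S$ be the group of sequences $c$ with $2^{kn}c_n\to0$ for every $k$. We claim that
\begin{equation}\label{eq:sandwich}
b-a\in\mathcal S\ \Longrightarrow\ \alpha_a,\alpha_b\text{ lie on one orbit}\ \Longrightarrow\ b_n-a_n\to0 .
\end{equation}
If $b-a\in\mathcal S$, all derivatives of $\Phi_{b-a}-\id$ tend to zero at $p$, so $\Phi_{b-a}\in\SDiff(M)$. The form $\Phi_{b-a}^*\alpha_b-\alpha_a$ is closed and supported in $D$, hence exact.

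Next, let $F_b\circ\Phi=F_a$ for a diffeomorphism $\Phi$. Then $\Phi$ fixes $p$, the only degenerate critical point. For small $\rho$ it takes the curve $\Phi_a(\{r=\rho\})$ to $\Phi_b(\{r=\rho\})$. For $\rho=2^{-n}$ both curves are the round circle of radius $\rho$. So the differential of $\Phi$ at $p$ is orthogonal, and $|\Phi(x)|/|x|\to1$ as $x\to p$. For $\rho=\frac34\,2^{-n}$, the maxima of $r$ on the two curves are $2^{-n}(3/4+a_n/10)$ and $2^{-n}(3/4+b_n/10)$. This proves \eqref{eq:sandwich}.

Give $(0,1)^\N$ the product Lebesgue measure. The value of a Borel Casimir at $\alpha_a$ does not change when finitely many $a_n$ are changed. By Kolmogorov's zero-one law, countably many Borel Casimirs are therefore all constant on one set of full measure. By \eqref{eq:sandwich}, each orbit corresponds to a null set of parameters. So these Casimirs take the same values on uncountably many orbits.

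For the last assertion we use the following result of Hjorth \cite[Chapter 3]{Hj}. Let a proper subgroup of $\R^\N$ contain all finitely supported sequences, and carry a Polish group topology for which the inclusion is continuous. Then its action on $\R^\N$ by translations is turbulent. Consequently, a Borel map from $\R^\N$ to countable structures which sends each orbit into one isomorphism class sends a comeagre set into one isomorphism class. This applies to $\mathcal S$, which is a separable Fr\'echet space. Identify $\R^\N$ with $(0,1)^\N$ by applying a fixed Lipschitz homeomorphism $\R\to(0,1)$ to each coordinate. By the first implication in \eqref{eq:sandwich}, a classification by countable structures would put a comeagre set of the $\alpha_a$ on one orbit. By the second, each orbit corresponds to a meagre set.
\end{proof}

\subsection{Two examples on the sphere}

\begin{example}\label{ex:xy}
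The power series in Theorem B are needed already for Morse functions. On the round sphere in $\R^3$ take $F=xy$ and the area forms $(1+\lambda z)\omega$, $0\le\lambda<1$. By Moser's theorem we may view these pairs as a family of vorticities on $(S^2,\omega)$. The reflection $z\mapsto-z$ preserves every level, so the measured Reeb space does not depend on $\lambda$. Neither do the edge moments, the circulations, or the continuous Casimirs. However, the eigenvalues of the linearized Hamiltonian field at the two saddles $(0,0,\pm1)$ are multiplied by $1/(1\pm\lambda)$. So the orbits are pairwise different.
\end{example}

\begin{example}
The number of points in \eqref{eq:sphere} cannot be bounded. Take $n+1$ disjoint round Darboux discs of areas $s_0,\dots,s_n$ with a fixed sum. Let $F$ equal a constant $c$ outside them and $c+1-r^2/R^2$ on a disc of radius $R$. The Reeb space is a star, and its $i$-th leg carries the uniform measure of mass $s_i$. An integral \eqref{eq:sphere} over at most $n$ points is a symmetric polynomial of degree at most $n$ in the $s_i$. It therefore depends only on their first $n$ elementary symmetric functions. Starting from distinct $s_i$ and varying the last such function, we change the measured Reeb space and keep all these integrals.
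\end{example}

\subsection{Open questions}

Theorem A concerns the uniform topology on vorticities, and the eigenvalues in Example \ref{ex:xy} show that finer topologies see more. The separating sequence of Theorem \ref{thm:borel}, on the other hand, is neither continuous nor given by formulas.

\begin{problem}
Find explicit generators for the Casimirs which are continuous in the $C^k$ topology on vorticities, for $1\le k\le\infty$.
\end{problem}

We have treated only closed oriented surfaces and the full group $\SDiff(M)$, and we have not characterized the spaces which arise.

\begin{problem}
Describe intrinsically the circulation spaces of elements of $\cX$. Extend Theorems A and B to the identity component of $\SDiff(M)$, and to the surfaces considered in \cite{Ki,IKK}.
\end{problem}

\end{document}
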